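\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title[A short proof of Lubotzky's theorem]{A word with the most zeros:\\ a short proof of Lubotzky's theorem\\ on images of word maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubotzky proved that every automorphism-invariant subset of a finite simple group $G$ that contains the identity is the image of a word map in two variables. The known proofs first find a direct decomposition of the group of all word maps. We replace this by one extremal observation: a word with as many zeros as possible, subject to being nontrivial at a given generating pair, vanishes outside the orbit of that pair. A quantitative form of the argument lowers Lubotzky's bound on the length of the word from $|G|^{|G|^2}$ to $16|G|^7$.
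\end{abstract}

\maketitle

\section{Introduction}

A word $w$ in the free group $F_d$ defines a map $G^d\to G$ for every group $G$. Its image $w(G)$ contains $1$ and is invariant under $\Aut(G)$. Answering questions of Kassabov, Nikolov and Shalev, Lubotzky proved the converse for finite simple groups.

\begin{theorem}[Lubotzky \cite{Lu}]\label{main}
Let $G$ be a finite simple group, and let $A\subseteq G$ be an $\Aut(G)$-invariant subset containing $1$. Then $A=w(G)$ for some $w\in F_2$.
\end{theorem}

\subsection*{Previous proofs}
Lubotzky studies the image of $F_2$ in $G^{|G|^2}$. He identifies its projection to the coordinates indexed by generating pairs with a twisted diagonal copy of a power $G^r$. This uses the structure of subdirect products of simple groups and P.~Hall's theorem \cite{Ha} on generating direct powers. He then splits off the other coordinates by the Jordan--H\"older theorem.

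Levy \cite{Le} extends this argument to certain almost simple and quasisimple groups, using a subdirect product lemma of Ab\'ert \cite{Ab}. The shortest earlier treatment I know is that of Cocke and Ho \cite{CH}, who also show that $w$ can be taken in a prescribed verbal subgroup. It too rests on Hall's theorem and on a decomposition $G^r\times H$ of the group of word maps.

To make two variables suffice, all these proofs use the following theorem of Guralnick and Kantor \cite[Corollary, p.~745]{GK}. It depends on the classification of finite simple groups.

\begin{quote}
(GK) \emph{If $G$ is a finite simple group and $1\ne a\in G$, then $G=\langle a,b\rangle$ for some $b\in G$.}
\end{quote}

\subsection*{What is new}
Section~\ref{proof} gives a complete proof of Theorem~\ref{main} in about half a page. It uses no subdirect products, no theorem of Hall, no composition factors and no decomposition of the group of word maps. Generating and non-generating pairs are handled together, by a single extremal choice. Everything about words is proved from the definitions.

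We retain (GK), so the two-variable statement still depends on the classification. It is the only result cited in the proof, and it serves only to reduce the number of variables. With three variables it is enough that $G$ is $2$-generated, and with no restriction on the number of variables nothing needs to be cited (Section~\ref{remarks}).

The simpler argument also gives much shorter words. Lubotzky \cite[Remark~4]{Lu} notes the length bound $|G|^{|G|^2}$ and proposes the study of quantitative versions of his results. In Section~\ref{length}, which is not needed for Theorem~\ref{main}, we prove the following. I am not aware of an earlier polynomial bound.

\begin{theorem}\label{quant}
The word in Theorem~\ref{main} can be chosen of length at most $16|G|^7$. For infinitely many $G$, some set $A$ requires length greater than $\frac14|G|^{1/3}$.
\end{theorem}

\subsection*{Credit for the ingredients}
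The statement of Lemma~\ref{orbit} for pairs is contained in \cite[Remark~1]{Lu}; our contribution is its proof. Using commutators to accumulate zeros is a classical device, familiar from the Maurer--Rhodes theorem \cite{MR} on words with constants. Obtaining an automorphism from an inclusion of kernels is also standard; see for example \cite{Ab}. The balanced commutators of Section~\ref{length} were used for words with constants in \cite{Ba,HN} and for laws in \cite{KT}.

\section{The proof}\label{proof}

We say that a word $w\in F_d$ \emph{vanishes} at $q\in G^d$, or that $q$ is a \emph{zero} of $w$, if $w(q)=1$. The commutator $[u,v]=u^{-1}v^{-1}uv$ vanishes wherever $u$ or $v$ does. The group $\Aut(G)$ acts on $G^d$ coordinatewise, and $w(\alpha q)=\alpha(w(q))$ for $\alpha\in\Aut(G)$.

\begin{lemma}\label{orbit}
Let $G$ be a nonabelian finite simple group, let $p\in G^d$ generate $G$, and let $O$ be the $\Aut(G)$-orbit of $p$. For every $a\in G$ there is a word $w\in F_d$ that vanishes outside $O$ and has $w(p)=a$.
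\end{lemma}

\begin{proof}
For $S\subseteq G^d$ put
\[
N(S)=\{v(p): v\in F_d \text{ vanishes on } S\}.
\]
This is the image of a normal subgroup of $F_d$ under the surjective homomorphism $v\mapsto v(p)$, so it is $1$ or $G$. We must show that $N(G^d\setminus O)=G$.

Among the words $u$ with $u(p)\neq1$, \emph{choose one with the most zeros}. Suppose that $u(q)\ne1$. We claim that $q\in O$.

If $v(q)=1$, then $[u,v]$ vanishes at $q$ and at every zero of $u$. By the choice of $u$, it vanishes at $p$. Thus $u(p)$ centralizes $N(\{q\})$. Since $G$ has trivial centre, $N(\{q\})\neq G$, and so $N(\{q\})=1$. This says that
\[
v(q)\longmapsto v(p)\qquad(v\in F_d)
\]
is a well-defined homomorphism from the subgroup $\langle q\rangle$ of $G$ onto $G$. As $G$ is finite, it is an automorphism of $G$. It takes $q$ to $p$, which proves the claim.

Hence $N(G^d\setminus O)$ contains $u(p)\ne1$, and so it equals $G$.
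\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ has prime order, then $A=\{1\}$ or $A=G$, and we take the empty word or a single letter. So let $G$ be nonabelian, and let $a_1,\dots,a_m$ represent the $\Aut(G)$-orbits in $A\setminus\{1\}$.

By (GK) there are generating pairs $p_i=(a_i,b_i)$. They lie in distinct orbits, because their first coordinates do. Lemma~\ref{orbit} gives words $w_i$ such that $w_i(p_i)=a_i$ and $w_i$ vanishes outside the orbit of $p_i$. Put $w=w_1\cdots w_m$. Then $w(\alpha p_i)=\alpha(a_i)$ for all $i$ and all $\alpha\in\Aut(G)$, and $w$ vanishes at every other pair, including $(1,1)$. Hence $w(G)=A$.
\end{proof}

\section{Remarks}\label{remarks}

In this section $G$ is a nonabelian finite simple group.

\subsection*{The role of (GK)}
Let $g_1,\dots,g_k$ be any generators of $G$. In the proof of Theorem~\ref{main}, take $p_i=(a_i,g_1,\dots,g_k)$ in place of $(a_i,b_i)$. This gives $w\in F_{k+1}$ with $w(G)=A$, without citing anything. So the characterization of word images, with the number of variables unrestricted, is elementary and independent of the classification. Compare \cite[Remark~3]{Lu}.

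\subsection*{The other statements of \cite{Lu}}
Let $f\colon G^2\to G$ satisfy $f(\alpha q)=\alpha(f(q))$ for all $\alpha$ and $q$, and let $f$ be trivial on non-generating pairs. Choose one pair $p$ in each orbit of generating pairs, apply Lemma~\ref{orbit} with $a=f(p)$, and multiply the resulting words. The product induces $f$. This is \cite[Remark~1]{Lu}. Taking $f(a,b)=a$ on generating pairs gives a word that is nontrivial exactly on the generating pairs, which is \cite[Corollary~2]{Lu}.

\subsection*{The refinement of Cocke and Ho}
Let $V$ be a verbal subgroup of $F_2$ that does not consist of laws of $G$. Then the word in Theorem~\ref{main} can be taken in $V$ \cite[Theorem~A]{CH}. Our proof gives this as well.

Evaluation at a generating pair $p$ maps $V$ onto the corresponding verbal subgroup of $G$, which is nontrivial. So in Lemma~\ref{orbit} we may choose $u$ with the most zeros among the words of $V$ that are nontrivial at $p$. Since $[u,v]\in V$ for all $v\in F_2$, the same argument shows that $u$ vanishes outside $O$. The conjugates of $u(p)$ generate $G$, so some product of conjugates of $u$ takes the value $a$ at $p$. This product lies in $V$ and vanishes outside $O$.

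\section{Proof of Theorem~\ref{quant}}\label{length}

\subsection*{The upper bound}
We may assume that $G$ is nonabelian. Put $n=|G|$, let $x,y$ be the free generators of $F_2$, and write $|w|$ for the length of $w$.

For $X\subseteq G$, every element of $\langle X\rangle$ is a product of fewer than $n$ elements of $X$, since the partial products of a shortest such product are distinct. We use this in each of the three steps below. Fix a generating pair $p$, with orbit $O$.

\smallskip
\emph{Step 1: one zero.}
Let $q\in G^2\setminus O$, and let $K$ be the group of words vanishing at $q$. Some word of $K$ is nontrivial at $p$. Otherwise $v(q)\mapsto v(p)$ would be an automorphism taking $q$ to $p$, as in Lemma~\ref{orbit}.

For each $h\in\langle q\rangle$ choose a word $t_h$ with $t_h(q)=h$ and $|t_h|<n$, taking $t_1$ empty. By Schreier's lemma, $K$ is generated by the words
\[
t_h\,s\,t_{h\cdot s(q)}^{-1}\qquad(h\in\langle q\rangle,\ s\in\{x,y\}).
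\]
Therefore one of these words, say $u_q$, satisfies $u_q(q)=1$, $u_q(p)\ne1$ and $|u_q|\le2n$.

\smallskip
\emph{Step 2: merging zeros.}
Suppose that $u$ and $v$ are nontrivial at $p$ and have length at most $L-2n$. The conjugates of $v(p)$ generate $G$, so one of them does not commute with $u(p)$. Hence there is a word $t$ with $|t|<n$ such that $[u,t^{-1}vt]$ is nontrivial at $p$. This commutator vanishes wherever $u$ or $v$ does. Its length is at most
\[
4(L-2n)+4n\le4L-2n.
\]

Start with the words $u_q$ for $q\notin O$, and with $L=4n$. There are fewer than $n^2$ of them. In each round, merge the words in pairs as above, carry over any unpaired word, and replace $L$ by $4L$. After $j=\lceil\log_2(n^2)\rceil$ rounds, a single word $u$ remains. It is nontrivial at $p$ and vanishes outside $O$. Since $2^j<2n^2$,
\[
|u|\le4^j\cdot4n-2n\le16n^5-2n.
\]

\smallskip
\emph{Step 3: prescribing values.}
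Each conjugate of $u(p)$ is the value at $p$ of a word $t^{-1}ut$ with $|t|<n$. Such a word vanishes outside $O$ and has length at most $16n^5$. Every $a\in G$ is a product of fewer than $n$ conjugates of $u(p)$. So for $d=2$, Lemma~\ref{orbit} holds with $|w|\le16n^6$. The word in the proof of Theorem~\ref{main} is a product of $m<n$ such words, and so has length at most $16n^7$.

\smallskip
The same bound holds for every function $f$ considered in Section~\ref{remarks}, and in particular for the word that tests generation. Indeed, $\Aut(G)$ acts freely on generating pairs and has order at least $n$, so these pairs form at most $n$ orbits.

\subsection*{The lower bound}
Let $G=\PSL_2(\ell)$ with $\ell\ge5$ prime. Since $\Aut(G)=\PGL_2(\ell)$, the square of the trace is an $\Aut(G)$-invariant function on $G$. The matrices $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$ with $c\in\mathbb F_\ell$ show that it takes $(\ell+1)/2$ values on $G\setminus\{1\}$. So there are at least $2^{(\ell+1)/2}$ sets $A$ as in Theorem~\ref{main}.

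There are fewer than $2\cdot3^L$ reduced words of length at most $L$. If they realize every $A$, then $3^L>2^{(\ell-1)/2}$, and so
\[
L>\frac{\ell-1}{2}\log_32>\frac{\ell}{4}>\frac14|G|^{1/3}.
\]
This completes the proof of Theorem~\ref{quant}. \qed

\end{document}
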